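\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\A}{\mathcal A}
\newcommand{\dd}{\mathrm d}
\newcommand{\dc}{\mathrm d^c}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Pic}{\operatorname{Pic}}

\title{Compactifications of hypersurface complements\\ by finite-dimensional Morse theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wang proved that $\PP^n$ is the only projective manifold that compactifies the complement of a smooth hypersurface of $\PP^n$ by a smooth connected divisor. His proof, like that of Li--Zhou for $\C^n$, rests on positive $S^1$-equivariant symplectic homology. We give a short proof without Floer theory or pseudoholomorphic curves. The two compactifications produce two functions at bounded distance on a finite-dimensional vector space, and we compare their lowest Morse indices.
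\end{abstract}

\section{Introduction}\label{sec:intro}

A biholomorphism between affine varieties need not be algebraic, so it gives no evident relation between their projective compactifications. For complements of smooth hypersurfaces, Wang \cite{Wang} nevertheless established the following rigidity theorem. Our purpose is to give a simpler proof of it.

\begin{theorem}\label{thm:main}
Let $H\subset\PP^n$ be a smooth connected complex hypersurface, and let $Y$ be a smooth connected divisor in a smooth projective variety $X$ of dimension $n$. If $X\setminus Y$ is biholomorphic to $\PP^n\setminus H$, then $X\cong\PP^n$.
\end{theorem}

The case of a hyperplane is due to Li--Zhou \cite{LZ}. Li--Peternell \cite{LP} obtained that case from Chern number identities when $n\not\equiv3\pmod4$. The proofs in \cite{LZ,Wang} read off the first Chern class of $Y$ from the indices of closed Reeb orbits at infinity, and use equivariant symplectic homology to show that the extremal index depends only on the complement. The recent related work \cite{GS,Zhou} is also based on Floer theory.

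We keep the idea, due to Li--Zhou, of comparing lowest indices, but we carry it out by ordinary Morse theory. Symplectic homology, its invariance and its Morse--Bott spectral sequence are replaced by three nested pairs of sublevel sets in a Euclidean space. The rational gradings and the Euler characteristic estimates of \cite{Wang} are not needed either. As in \cite{Wang}, the theorem concerns $X$ and not the pair $(X,Y)$.

Several ingredients are borrowed. The reduction to the Kobayashi--Ochiai theorem and the description of the end follow \cite{LZ,Wang}; we prove what we need. Lemma~\ref{lem:general} is Sakai's argument with integrable pluricanonical forms \cite{Sakai}. Embedding a thickened Stein manifold in a linear space is the device that Shende \cite{Shende} used for microlocal sheaves. The finite-dimensional reduction is that of Amann--Zehnder \cite{AZ}. Comparing sublevel sets of such reductions goes back to Viterbo \cite{Viterbo} and Traynor \cite{Traynor}, and our last step is an interleaving argument of the kind used in \cite{PS}.

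\subsection{Outline of the argument}

Write $H=\{f=0\}$ with $f$ homogeneous of degree $d$, and put
\[
U=\PP^n\setminus H=X\setminus Y,\qquad V=\{f=1\}\subset\C^{n+1}.
\]
Section~\ref{sec:algebra} settles the case where $K_X+Y$ is ample. In the remaining case $X$ is Fano of index $r\geq d$, and $V$ has two compactifications, with adjunction coefficients
\[
R_0=n+1-d,\qquad R_1=r-d\geq0.
\]
It suffices to show that $R_1\geq R_0$.

In Section~\ref{sec:stein} each compactification gives a Hamiltonian circle action near infinity in $V$. We also show that every compact subset of $V\times\C$ embeds symplectically in $\C^{n+1}$. The periodic orbits can therefore be studied with the classical action functional, whose reduction to finite dimensions is recalled in Section~\ref{sec:action}. In Section~\ref{sec:detection} we obtain two functions $S_0,S_1$ with $|S_0-S_1|\leq2$. In a long interval of values, the critical manifolds of $S_i$ have indices $c+2pR_i$ with $p\geq1$. The lowest one for $S_1$ creates a homology class that persists long enough to be seen by $S_0$, and this forces $R_1\geq R_0$. Section~\ref{sec:finish} concludes the proof.

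\subsection{Conventions}

We assume $n\geq2$ until the last paragraph of the proof. We put $\dc u=-\dd u\circ J$, so the standard symplectic form of $\C^N$ is $\frac14\dd\dc|z|^2$. The Hamiltonian vector field of $F$ satisfies $\omega(X_F,\cdot)=-\dd F$; on $\C^N$ it is $i\nabla F$. The \emph{Liouville field} $\zeta$ of a primitive $\lambda$ of $\omega$ satisfies $\omega(\zeta,\cdot)=\lambda$, and its time-$t$ flow multiplies $\lambda$ by $e^t$. The \emph{degree} of a loop in $\Sp(2N)$ is the winding number of its determinant after retraction to $U(N)$.

\section{Topology and the algebraic reduction}\label{sec:algebra}

\begin{lemma}\label{lem:topology}
The universal cover of $U$ is $V$, and $\pi_1(U)=\Z/d$. The group $\pi_1(X)$ is finite, $b_2(X)=1$, and $Y$ is ample.
\end{lemma}

\begin{proof}
The Milnor fiber $V$ is $(n-1)$-connected \cite[\S\S6, 9]{Milnor}, and $U$ is its quotient by the free action of the $d$th roots of unity. This gives the first sentence. Since $\pi_1(U)$ surjects onto $\pi_1(X)$, the latter is finite. With rational coefficients, the Gysin sequence reads
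\[
0\to H^0(Y)\to H^2(X)\to H^2(U)\to H^1(Y)\to H^3(X).
\]
If $n\geq3$, then $H^2(U)\subset H^2(V)=0$, so $b_2(X)=1$.

If $n=2$, then $b_3(X)=b_1(X)=0$. The sequences for the two compactifications give $b_2(X)-1+b_1(Y)=b_2(U)=b_1(H)$, so $b_2(X)$ is odd. A class $\beta\in H^2(X)$ with $\beta\cdot Y=0$ comes from $H^2_c(U)$. The map $H^2_c(U)\to H^2(U)$ vanishes, because it factors through $H^2(\PP^2)=\Q[H]$. Hence $\beta|_U=0$, that is, $\beta\in\Q[Y]$. This shows $b_2(X)\leq2$, so again $b_2(X)=1$.

On a projective manifold with $b_2=1$, every nonzero effective divisor is ample.
\end{proof}

\begin{lemma}\label{lem:general}
If $K_X+Y$ is ample, then $X\cong\PP^n$.
\end{lemma}

\begin{proof}
Let $\Gamma_m$ be the set of holomorphic $m$-canonical forms $\eta$ on $U$ with $\int_U|\eta|^{2/m}<\infty$. It depends only on the complex manifold $U$. Near a point of $Y=\{z_1=0\}$ write $\eta=a\,(\dd z_1\wedge\dots\wedge\dd z_n)^{\otimes m}$. If $|a|^{2/m}$ is integrable, the mean value inequality on polydiscs of radii $|z_1|/2,\delta,\dots,\delta$ gives $|a|^{2/m}\leq C|z_1|^{-2}$, so $a$ is meromorphic. A pole of order $k$ is integrable exactly when $k<m$. The same reasoning applies along $H$, and therefore
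\[
H^0\bigl(X,mK_X+(m-1)Y\bigr)=\Gamma_m=H^0\bigl(\PP^n,mK_{\PP^n}+(m-1)H\bigr).
\]
For large $m$ the divisor on the left is very ample. The one on the right then has positive degree, so it is very ample too. The two resulting embeddings agree on $U$. Thus both $X$ and $\PP^n$ are isomorphic to the closure of the image of $U$.
\end{proof}

By a \emph{compactification of $V$ with coefficient $R\in\Z$} we mean a projective manifold $Z$ with a smooth connected ample divisor $D$ such that $Z\setminus D$ is biholomorphic to $V$ and
\[
\det TD\cong L^{\otimes R},\qquad\text{where }L=\OO_Z(D)|_D.
\]
By adjunction, $Z_0=\{f(z)=u^d\}\subset\PP^{n+1}$ with $D_0=\{u=0\}$ is one, with coefficient $R_0=n+1-d$.

\begin{lemma}\label{lem:fano}
If $K_X+Y$ is not ample, then $H^2(X;\Z)=\Pic(X)=\Z A$ with $A$ ample, and $-K_X\sim rA$ with $r\geq d$. Moreover, $V$ has a compactification $(Z_1,D_1)$ with coefficient $R_1=r-d$.
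\end{lemma}

\begin{proof}
Since $b_2(X)=1$, the divisor $-(K_X+Y)$ is nef, so $X$ is Fano. Its universal cover is finite and hence also Fano. Both have $\chi(\OO)=1$ by Kodaira vanishing, so $X$ is simply connected. Kodaira vanishing also gives $\Pic(X)=H^2(X;\Z)$, which is therefore generated freely by an ample class $A$. The exact sequence
\[
H_2(X;\Z)\xrightarrow{\ \cdot\,Y\ }\Z\longrightarrow H_1(U;\Z)=\Z/d\longrightarrow0
\]
shows that $Y\sim dA$. Hence $-K_X\sim rA$ with $r\geq d$.

Let $Z_1\to X$ be the cyclic cover obtained by taking $d$th roots, in $A$, of the section defining $Y$. It is smooth, and it is connected because it is totally ramified over $Y$. The reduced preimage $D_1$ of $Y$ is isomorphic to $Y$, and $\OO(D_1)$ is the pullback of $A$. So $D_1$ is ample, $L=A|_Y$, and $\det TD_1\cong L^{\otimes(r-d)}$. Finally, $Z_1\setminus D_1$ is a connected $d$-sheeted cover of $U$, so it is biholomorphic to $V$.
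\end{proof}

\section{Stein structures and normal circle bundles}\label{sec:stein}

In Sections~\ref{sec:stein}--\ref{sec:detection} we assume $n\geq3$.

\subsection{The end defined by an ample divisor}

Let $(Z,D)$ be a compactification of $V$ with coefficient $R$. Choose a positively curved metric on $\OO_Z(D)$, let $s$ be the section defining $D$, and put
\[
\phi=\|s\|^{-2},\qquad\lambda=\tfrac14\dc\phi,\qquad\omega=\dd\lambda .
\]
Both $\log\phi$ and $\phi$ are strictly plurisubharmonic exhaustions of $V$.

Let $P\to Z$ be the unit circle bundle of $\OO_Z(D)$. In a local holomorphic frame of squared norm $e^{-\varphi}$, with fiber angle $\theta$, set $\alpha=\frac1{4\pi}(\dc\varphi-2\dd\theta)$. This is a global one-form on $P$, and $\dd\alpha$ is the pullback of a K\"ahler form. Hence $\alpha$ restricts to a contact form on the circle bundle $\varpi\colon M=P|_D\to D$ of $L$. Its Reeb flow is the free circle action $\sigma_t(v)=e^{-2\pi it}v$.

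\begin{lemma}\label{lem:end}
The Liouville field $\zeta$ of $\lambda$ is complete, and there is a compact set $W$ that every compact subset of $V$ enters under the backward flow and does not leave. Outside a compact set,
\[
(V,\lambda)\cong\bigl((\mu_*,\infty)\times M,\ \mu\alpha\bigr),
\]
where $\mu$ is the first coordinate. Extended by the constant $\mu_*>0$, it is a continuous exhaustion of $V$. The manifold $M$ is simply connected.
\end{lemma}

\begin{proof}
Since $\dd\dc\log\phi>0$, we have $\dd\dc\phi\geq\phi^{-1}\dd\phi\wedge\dc\phi$. Evaluating on $(\zeta,J\zeta)$ gives $0\leq\dd\phi(\zeta)\leq\phi$. So $\zeta$ is complete.

As $s$ vanishes transversally, $0$ is a regular value of the map $P\to\C$, $v\mapsto s/v$. Its fibers $M_\tau$ over small real $\tau\geq0$ therefore form a smooth family of closed manifolds with $M_0=M$, on which $\alpha$ is a contact form. The section $s/\|s\|$ identifies $\{\|s\|=\tau\}$ with $M_\tau$ for $\tau>0$, and it pulls $\alpha$ back to $\lambda/(\pi\phi)$. In particular $\phi$ has no critical points near $D$. Fix a small $\tau>0$ and put $W=\{\|s\|\geq\tau\}$. By Gray's stability theorem, $(\partial W,\lambda)\cong(M,g\alpha)$ for a positive function $g$. Outside the interior of $W$ we have $\dd\phi(\zeta)>0$, so the flow of $\zeta$ identifies this region with $[0,\infty)\times M$, and there $\lambda=e^tg\alpha$. Take $\mu=e^tg$ and $\mu_*=\max g$.

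A strictly plurisubharmonic Morse function has indices at most $n$. So $W$ is obtained from $\partial W$ by attaching cells of dimension at least $n\geq3$, and $\pi_1(M)=\pi_1(W)=\pi_1(V)=1$.
\end{proof}

On this end, the Hamiltonian flow of a function $h(\mu)$ is
\begin{equation}\label{eq:flow}
(\mu,v)\longmapsto\bigl(\mu,\sigma_{th'(\mu)}(v)\bigr).
\end{equation}

\begin{lemma}\label{lem:degree}
In any symplectic trivialization of $TV\oplus\C$ over a level $\{\mu\}\times M$, the loop $\dd\sigma_t\oplus\mathrm{id}$, $0\leq t\leq1$, along an orbit has degree $R$.
\end{lemma}

\begin{proof}
The bundle splits symplectically as $\ker\alpha\oplus\C\oplus\C$, where the middle summand is spanned by $\partial_\mu$ and the Reeb field. Give $\ker\alpha\cong\varpi^*TD$ the complex structure of $D$. In this splitting $\dd\sigma_t\oplus\mathrm{id}$ is the identity of $T_{\varpi(v)}D\oplus\C^2$. Deform the given trivialization to a unitary one. Its determinant is a nowhere vanishing section of $\varpi^*\det TD\cong\varpi^*L^{\otimes R}$. Since $M$ is simply connected, it is homotopic to the section $v\mapsto v^{\otimes R}$. That section winds $-R$ times along an orbit, so relative to it the identity has degree $R$.
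\end{proof}

\subsection{Comparison and embedding}

For $(Z_0,D_0)$ we use the Fubini--Study metric. Then $\phi=1+|z|^2$, so $\omega$ is the restriction to $V$ of the standard form of $\C^{n+1}$. \emph{From now on $\omega$ denotes this form.} To transfer the other end to $(V,\omega)$ we use a classical consequence of Moser's method.

\begin{theorem}[Eliashberg--Gromov {\cite[\S1.4]{EG}}; see also {\cite[Chapter~11]{CE}}]\label{thm:EG}
Let $\phi_0,\phi_1$ be strictly plurisubharmonic exhaustions of the same complex manifold whose Liouville fields are complete. Then the forms $\dd\dc\phi_0$ and $\dd\dc\phi_1$ are symplectomorphic.
\end{theorem}

Thus, for $i=0,1$, the manifold $(V,\omega)$ has an exhaustion $\mu_i$ and is symplectomorphic, outside a compact set, to $\bigl((\mu_*,\infty)\times M_i,\dd(\mu_i\alpha_i)\bigr)$. The next lemma lets us study both ends in a linear space.

\begin{lemma}\label{lem:embed}
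Every compact subset of $V\times\C$ has a neighborhood that embeds symplectically in $\C^{n+1}$.
\end{lemma}

\begin{proof}
The normal bundle of the symplectic submanifold $V\subset\C^{n+1}$ is trivialized by $\dd f$. Let $W$ be the compact set of Lemma~\ref{lem:end} for $(Z_0,D_0)$. By the symplectic neighborhood theorem, some neighborhood $\mathcal N$ of $W\times\{0\}$ in $V\times\C$ embeds symplectically in $\C^{n+1}$. Apply the Liouville flow for time $-T$ on $V$, and multiplication by $e^{-T/2}$ on $\C$. This multiplies the symplectic form by $e^{-T}$, and for large $T$ it carries the given compact set into $\mathcal N$. Compose with the embedding of $\mathcal N$ and with the dilation of $\C^{n+1}$ by $e^{T/2}$.
\end{proof}

\section{The action functional and its finite-dimensional model}\label{sec:action}

Let $F\colon\C^N\to\R$ be smooth and equal to a constant $F_\infty$ outside a compact set. On loops $z\in W^{1,2}(\R/\Z,\C^N)$ consider
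\[
\A_F(z)=\int_0^1\Bigl(\tfrac12\langle-i\dot z,z\rangle-F(z)\Bigr)\dd t .
\]
The first term is the symplectic area of any disc bounded by $z$. The critical points of $\A_F$ are the $1$-periodic orbits of $F$.

Fix a large integer $m$, in particular with $2\pi m>\sup\|\nabla^2F\|$. Split the loop space as $E^-\oplus E\oplus E^+$ according to the Fourier modes $k<-m$, $|k|\leq m$ and $k>m$. Let $\Pi$ be the projection to $E^-\oplus E^+$. For $x\in E$, the critical points of $y\mapsto\A_F(x+y)$ on $E^-\oplus E^+$ are the solutions of
\[
y=\bigl(-i\tfrac{\dd}{\dd t}\bigr)^{-1}\Pi\,\nabla F(x+y).
\]
The right side is an $L^2$-contraction with values in $W^{1,2}$. So there is a unique solution $y(x)$, and it is smooth in $x$ by the implicit function theorem. The \emph{saddle point reduction} \cite{AZ} is the function
\[
S_F\colon E\to\R,\qquad S_F(x)=\A_F\bigl(x+y(x)\bigr).
\]
Its $L^2$-gradient is $-i\dot z-\nabla F(z)$, where $z=x+y(x)$. Hence its critical points correspond to the $1$-periodic orbits of $F$, and its critical values are their actions.

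\begin{lemma}\label{lem:reduction}
The function $S_F$ satisfies the Palais--Smale condition at every level other than $-F_\infty$. If $F'$ is a second such Hamiltonian and the same $m$ is used for both, then $|S_F-S_{F'}|\leq\sup|F-F'|$.
\end{lemma}

\begin{proof}
Suppose $\nabla S_F(x_j)\to0$, and put $z_j=x_j+y(x_j)$. Then $\dot z_j$ is bounded in $L^2$, so the loops $z_j$ have bounded diameter. If they stay in a bounded set, a subsequence of $x_j$ converges. Otherwise a subsequence lies in the region where $F=F_\infty$. Along it $\dot z_j\to0$ in $L^2$, so $S_F(x_j)\to-F_\infty$.

By the choice of $m$, the functionals are convex along $E^+$ and concave along $E^-$. Let $y^++y^-$ and $y'^++y'^-$ be the solutions at $x$ for $F$ and $F'$, and put $\delta=\sup|F-F'|$. Then
\[
S_F(x)\leq\A_F(x+y'^++y^-)\leq\A_{F'}(x+y'^++y^-)+\delta\leq S_{F'}(x)+\delta .
\]
The opposite inequality follows by symmetry.
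\end{proof}

We also need the classical formula for the Hessian of $S_F$; see \cite{CZ} and, for degenerate orbits, \cite[Chapters~5 and~6]{Long}. For a path $\Phi\colon[0,1]\to\Sp(2N)$ starting at the identity, put $\nu(\Phi)=\dim\ker(\Phi(1)-1)$. Let $\iota(\Phi)\in\Z$ be its Conley--Zehnder index, in Long's extension to all such paths.

\begin{theorem}[Conley--Zehnder, Long]\label{thm:index}
At a critical point whose orbit has linearized flow $\Phi$, the Hessian of $S_F$ has nullity $\nu(\Phi)$ and index $\frac12\dim_\R E+\iota(\Phi)$. The integer $\iota$ is constant in continuous families of paths with constant $\nu$. For a loop $\Lambda$ based at the identity, $\iota(\Lambda\Phi)=\iota(\Phi)+2\deg\Lambda$.
\end{theorem}

\section{Bounding the adjunction coefficient}\label{sec:detection}

\begin{proposition}\label{prop:bound}
If $n\geq3$ and $V$ has a compactification with coefficient $R_1\geq0$, then $R_1\geq R_0$.
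\end{proposition}

The proof occupies this section.

\subsection{Two Hamiltonians at bounded distance}

Since $\mu_0$ and $\mu_1$ are exhaustions, we can choose numbers $t_{i,j}>\mu_*$, for $i=0,1$ and recursively in $j\geq0$, such that
\[
t_{i,j+1}\geq3t_{i,j},\qquad\{\mu_i\leq t_{i,j}\}\subset\{\mu_{1-i}\leq t_{1-i,j+1}\}.
\]
The gaps $t_{i,j+1}-t_{i,j}$ increase strictly with $j$. So there are smooth nondecreasing functions $g_i\colon\R\to\R$ with
\[
g_i=0\ \text{ on }(-\infty,t_{i,0}],\qquad g_i(t_{i,j})=j,\qquad g_i''<0<g_i'\ \text{ on }[t_{i,1},\infty).
\]
The functions $G_i=g_i\circ\mu_i$ are smooth exhaustions of $V$. If $j\geq1$ is the least integer with $G_i(q)\leq j$, then $\mu_i(q)\leq t_{i,j}$, so $G_{1-i}(q)\leq j+1\leq G_i(q)+2$. Hence $|G_0-G_1|\leq2$.

Put $\kappa=1/g_1'(t_{1,8})$. Choose a smooth concave function $\gamma$ with $\gamma(u)=u$ for $u\leq13$ and $\gamma$ constant for $u\geq14$; then $0\leq\gamma'\leq1$. Define
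\[
F_i(q,w)=\kappa\,\gamma\bigl(G_i(q)+|w|^2/\kappa\bigr),\qquad(q,w)\in V\times\C .
\]
Both functions equal $\kappa\max\gamma\geq13\kappa$ outside a compact set. Embed a neighborhood of that set in $\C^{n+1}$ by Lemma~\ref{lem:embed}, and extend $F_0,F_1$ to $\C^{n+1}$ by this constant. Using the same $m$ for both, set $S_i=S_{F_i}/\kappa$. By Lemma~\ref{lem:reduction}, each $S_i$ satisfies the Palais--Smale condition above the level $-13$, and
\begin{equation}\label{eq:close}
|S_0-S_1|\leq2 .
\end{equation}

\subsection{The critical manifolds}

\begin{lemma}\label{lem:critical}
There is an integer $c$, independent of $i$, with the following property. The function $S_i$ has finitely many critical values in $(-13,-1)$. At each of them the critical set is a nondegenerate critical manifold diffeomorphic to $M_i$, of index $c+2pR_i$ for an integer $p\geq1$. The integer $p$ increases strictly with the critical value. For $S_1$ the lowest of these values has $p=1$ and lies in $(-8,-6)$.
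\end{lemma}

\begin{proof}
We omit the subscript $i$ and put $h=\kappa\,\gamma\circ g$.

\emph{Orbits and values.} Points where $F$ is maximal are constant orbits, with value at most $-13$. Elsewhere $\gamma'>0$. There the flow preserves $G$ and $|w|$, and it rotates $w$ with angular speed $2\gamma'\in(0,2]$. Since $2<2\pi$, a $1$-periodic orbit has $w=0$, so it is an orbit of $h(\mu)$ in $V$. By \eqref{eq:flow}, it is either constant or a $p$-fold Reeb circle in a level where $h'(\mu)=p$ is a positive integer. Such a circle bounds a disc in its level, and the disc has area $p\mu$ by Stokes' theorem. In either case the critical value is
\begin{equation}\label{eq:value}
\bigl(\mu h'(\mu)-h(\mu)\bigr)/\kappa .
\end{equation}
If $G\leq1$, this is at least $-1$. So the orbits with values in $(-13,-1)$ lie over the interval of $\mu$ where $g>1$ and $\gamma'\circ g>0$. On this interval $h'$ is positive and bounded, and $h''<0$. Hence only finitely many $p\geq1$ occur, each on a single level $\{\mu\}\times M$, all of whose points are periodic. The derivative of \eqref{eq:value} is $\mu h''/\kappa<0$, so the value increases strictly with $p$.

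For $i=1$, the choice of $\kappa$ puts the level with $p=1$ at $\mu=t_{1,8}$. Its value is $t_{1,8}\,g_1'(t_{1,8})-8$. By concavity,
\[
0<t_{1,8}\,g_1'(t_{1,8})\leq\frac{t_{1,8}}{t_{1,8}-t_{1,7}}\leq\frac32 ,
\]
so this value lies in $(-8,-6)$.

\emph{Indices.} Take an orbit with value in $(-13,-1)$ and multiplicity $p$. Differentiate \eqref{eq:flow}, and use the splitting in the proof of Lemma~\ref{lem:degree}. The linearized flow is the composite $(\dd\sigma_{pt}\oplus\mathrm{id})\circ\Psi(t)$, where
\[
\Psi(t)=\mathrm{id}_{\C^{n-1}}\oplus\begin{pmatrix}1&0\\ bt&1\end{pmatrix}\oplus e^{\sqrt{-1}\,\vartheta t},\qquad b=h''(\mu)<0,\quad\vartheta=2\gamma'\in(0,2].
\]
In the coordinates of $\C^{n+1}$ it is therefore $\Lambda(t)\,B\Psi(t)B^{-1}$, where $B$ is a fixed symplectic matrix and $\Lambda$ is a loop. By Lemma~\ref{lem:degree}, $\deg\Lambda=pR$.

For all $b<0$, $\vartheta\in(0,2]$ and $B\in\Sp(2n+2)$ we have $\nu(B\Psi B^{-1})=2n-1=\dim M$. By Theorem~\ref{thm:index}, the critical manifold is nondegenerate. These parameters range over a connected set, so $c=\frac12\dim_\R E+\iota(B\Psi B^{-1})$ does not depend on them, and in particular not on $i$ or $p$. The same theorem gives the index $c+2pR$.
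\end{proof}

\subsection{Comparison of the lowest indices}

\begin{proof}[Proof of Proposition~\ref{prop:bound}]
Suppose $0\leq R_1<R_0$, and put $k=c+2R_1$. Write $S_i^a=\{S_i<a\}$, and take homology with coefficients in $\Z/2$. By Morse--Bott theory \cite{Bott}, a critical value $a$ from Lemma~\ref{lem:critical} satisfies
\[
H_j\bigl(S_i^{a+\varepsilon},S_i^{a-\varepsilon}\bigr)\cong H_{j-c-2pR_i}(M_i)
\]
for small $\varepsilon>0$. Between critical values the homotopy type of the sublevel sets does not change. By \eqref{eq:close}, there are inclusions of pairs
\begin{equation}\label{eq:sandwich}
\bigl(S_1^{-6},S_1^{-12}\bigr)\subset\bigl(S_0^{-4},S_0^{-10}\bigr)\subset\bigl(S_1^{-2},S_1^{-8}\bigr).
\end{equation}
All indices of $S_0$ in this range are at least $c+2R_0>k$. So $H_k$ of the middle pair is zero.

The lowest critical value $a\in(-8,-6)$ of $S_1$ creates a nonzero class in $H_k(S_1^{a+\varepsilon},S_1^{-12})\cong H_0(M_1)$. A later critical value can kill this class only through its relative homology in degree $k+1$, which is
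\[
H_{1-2(p-1)R_1}(M_1).
\]
This group vanishes: its degree is either negative or equal to $1$, and $M_1$ is simply connected. So the class remains nonzero in $H_k(S_1^{-2},S_1^{-12})$. The latter group equals $H_k(S_1^{-2},S_1^{-8})$, since $S_1$ has no critical value in $[-12,-8]$. Hence the composite of \eqref{eq:sandwich} is nonzero on $H_k$, although it factors through zero. This is a contradiction.
\end{proof}

\section{Proof of the main theorem}\label{sec:finish}

Let $n\geq2$. By Lemma~\ref{lem:general} we may assume that $K_X+Y$ is not ample. Lemma~\ref{lem:fano} then gives $-K_X\sim rA$, with $A$ ample and $r\geq d$. The theorem of Kobayashi--Ochiai \cite{KO} states that $X\cong\PP^n$ if $r\geq n+1$, so it remains to prove this inequality.

\subsection{Dimensions at least three}
Apply Proposition~\ref{prop:bound} to the compactification from Lemma~\ref{lem:fano}. It gives $r-d\geq n+1-d$, as required.

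\subsection{Surfaces and curves}
If $n=2$, then $X$ is simply connected with $b_2(X)=1$, so Noether's formula gives $K_X^2=12-3=9$. Poincar\'e duality gives $A^2=1$, and hence $r=3$.

If $n=1$, both $H$ and $Y$ are single points. Then $X$ is homeomorphic to the one-point compactification of $\C$, so $X\cong\PP^1$. This proves Theorem~\ref{thm:main}.\hfill$\square$

\end{document}
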